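\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{{\rm d}}
\newcommand{\ddc}{{\rm dd}^c}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\Vol}{{\rm Vol}_F}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title[Rigidity without the Berwald assumption]{Sharp inequalities and flat Finsler manifolds:\\ rigidity without the Berwald assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a complete reversible Finsler manifold with nonnegative $n$-Ricci curvature, the Brezis-Poincar\'e-V\'azquez inequality, or the Sobolev inequality with its Euclidean constant, forces the flag curvature to vanish. To identify the manifold with a Minkowski space, earlier results assume that the metric is of Berwald type. We remove this assumption in every dimension, for metrics with positive uniformity constant. The main theorem states that a complete, simply connected, reversible Finsler manifold with positive uniformity constant, zero flag curvature and zero $S$-curvature is a Minkowski space. No bound on the Cartan tensor is required. The proof turns the tangent bundle into a K\"ahler manifold, constructs polynomials on it by index theory, and counts them by means of a free circle action on the blow-down.
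\end{abstract}

\maketitle

\section{Introduction}

Brezis and V\'azquez \cite{BV} discovered that the Hardy inequality on a bounded Euclidean domain admits an $L^2$ remainder whose coefficient depends only on the volume of the domain. Krist\'aly and Szak\'al \cite{KS} joined this inequality to the sharp Poincar\'e inequality by a one-parameter family, which they studied on curved spaces. Let $(M,F)$ be a complete reversible Finsler manifold of dimension $n\geq2$, with distance $d_F$, dual metric $F_*$ and Busemann-Hausdorff measure $\dd V_F$, and let $\alpha\in[0,\frac{n-2}2]$. For a bounded open set $\Omega\subset M$ and $x_0\in\Omega$, the \textit{Brezis-Poincar\'e-V\'azquez inequality} requires that, for all $u\in C_0^\infty(\Omega)$,
\[
\int_\Omega F_*(x,Du)^2\dd V_F\geq\Big[\frac{(n-2)^2}{4}-\alpha^2\Big]\int_\Omega\frac{u^2\,\dd V_F}{d_F(x_0,x)^2}+j_\alpha^2\Big(\frac{\omega_n}{\Vol(\Omega)}\Big)^{\frac2n}\int_\Omega u^2\dd V_F.\tag{\bf BPV}
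\]
Here $j_\alpha$ is the first positive zero of the Bessel function $J_\alpha$, and $\omega_n$ is the volume of the Euclidean unit ball.

The rigidity theory of \cite{KS} has two parts. If the $n$-Ricci curvature is nonnegative (and $\alpha>0$ when $n\geq3$), then $(\textbf{BPV})$ implies that the flag curvature vanishes. If, in addition, $(M,F)$ is a \textit{Berwald space}, then it is a Minkowski space. The same division occurs for the Caffarelli-Kohn-Nirenberg inequality in Krist\'aly and Ohta \cite{KO}, and for the equality cases of the optimal Sobolev inequalities in the recent work of Krist\'aly \cite{K26}; see also \cite{BK,KMM} for inequalities involving the asymptotic volume ratio. Huang, Krist\'aly and Zhao \cite{HKZ} characterized the existence of extremals in sharp uncertainty principles by three conditions: reversibility, zero flag curvature and zero $S$-curvature. They pointed out that no classification of these spaces is available.

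The obstacle is that a flat Finsler metric need not be locally Minkowskian. Shen \cite{Shen03} constructed incomplete examples with zero flag curvature and zero $S$-curvature, and there are projectively flat examples which are only forward complete, see \cite{LX} and the references therein. Complete flat metrics are known to be locally Minkowskian if they are of Randers type \cite{Shen03}, if they are projectively flat (a result of Li and Zhao, see \cite{LX}), or if the Cartan tensor and its vertical derivative are bounded (Akbar-Zadeh \cite{AZ}, see \cite[Chapter 12]{BCS}). The last result rests on the fact that the Cartan tensor is an affine function along each geodesic, so it gives nothing when this tensor is allowed to grow.

Our main result needs no such bound. As in \cite[Theorem 1.3]{KS}, we assume that the uniformity constant $l_F$ is positive; this condition involves only the fundamental tensor.

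\begin{theorem}\label{thm-flat}
Let $(M,F)$ be a complete reversible Finsler manifold of dimension $n\geq2$ with $l_F>0$. Assume that the flag curvature is zero and that the $S$-curvature of some smooth positive measure is zero. Then the universal cover of $(M,F)$ is isometric to a Minkowski space.
\end{theorem}

This settles the equality case of the Bishop-Gromov inequality for such metrics, and with it the rigidity of the sharp inequalities above.

\begin{theorem}\label{thm-BPV}
Let $(M,F)$ be a complete reversible Finsler manifold of dimension $n\geq2$ with nonnegative $n$-Ricci curvature and $l_F>0$, and let $\alpha\in[0,\frac{n-2}2]$. The following statements are equivalent$:$
\begin{itemize}
\item[(i)] $(\textbf{BPV})$ holds for all bounded open sets $\Omega\subset M$ and all $x_0\in\Omega;$
\item[(ii)] every metric ball of radius $r$ has volume $\omega_nr^n;$
\item[(iii)] $(M,F)$ is isometric to a Minkowski space.
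\end{itemize}
If $n\geq3$, they are also equivalent to the Sobolev inequality $\|u\|_{L^{2n/(n-2)}}\leq K_0\|F_*(Du)\|_{L^2}$, $u\in C_0^\infty(M)$, with the optimal Euclidean constant $K_0$.
\end{theorem}

Theorem \ref{thm-BPV} is \cite[Theorem 1.3]{KS} without the Berwald assumption and for the whole range of $\alpha$. In the same way, when $l_F>0$, the reversible flat Cartan-Hadamard manifolds which arise in \cite{HKZ} are exactly the Minkowski spaces. Reversibility and the condition $l_F>0$ are used throughout the proof, and we make no claim without them.

We prove Theorem \ref{thm-flat} by finding $n$ independent functions which are affine along all geodesics. The tangent bundle is a K\"ahler manifold in which each geodesic extends to an entire curve. An index argument gives many holomorphic functions which are polynomial along these curves. With their help we show that a blow-down of $M$ is a cone in which the planes through the vertex are totally geodesic. Rotating these planes defines a circle action, which is free because geodesics have no self-intersections. Hence the volume which governs the number of polynomials is a positive integer. There are therefore asymptotically as many polynomials as on $\C^n$, and this forces the existence of linear ones.

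Several tools come from elsewhere. The complex structure is the adapted one of Lempert and Sz\H oke \cite{LS} and Guillemin and Stenzel \cite{GS}, considered for Finsler metrics by Duchamp and Kalka \cite{DK}. Its extension across the zero section is in the spirit of LeBrun and Mason \cite{LM}, whose work Bryant \cite{Bryant} applied to Finsler spheres of curvature one. The transfer of holomorphic functions between scales by a three-circle theorem follows Liu \cite{Liu} and Donaldson and Sun \cite{DS}, although no curvature bound is available for our K\"ahler metric. The index argument is of Gromov-Lawson type \cite{GL}.

Section \ref{sec-pre} contains the real preliminaries and Section \ref{sec-complex} the complexification. Polynomials are constructed in Section \ref{sec-poly}, and the blow-down is studied in Section \ref{sec-cone}. Theorems \ref{thm-flat} and \ref{thm-BPV} are proved in Sections \ref{sec-proof} and \ref{sec-appl}.

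\section{Preliminaries on Finsler manifolds}\label{sec-pre}

We refer to \cite{BCS,KS} for the basic notions. If $g_v$ is the fundamental tensor, the \textit{uniformity constant} $l_F$ is the infimum of $g_v(y,y)/g_w(y,y)$ over all $x\in M$ and all nonzero $y,v,w\in T_xM$. Thus
\begin{equation}\label{unif}
l_FF(y)^2\leq g_v(y,y)\leq l_F^{-1}F(y)^2.
\end{equation}
Along a geodesic $\gamma$ we use the parallel transport of the Chern connection with reference vector $\gamma'$. It preserves $g_{\gamma'}$, so it changes $F$-lengths by a factor of at most $l_F^{-1}$. Zero flag curvature means that the Jacobi fields are $E_0(t)+tE_1(t)$ with $E_0,E_1$ parallel. Zero $S$-curvature for a measure $\mathsf m$ means that $\mathsf m$ is constant on every parallel frame. Nonnegative $n$-Ricci curvature means that ${\rm Ric}\geq0$ and that the $S$-curvature of $\dd V_F$ is zero.

\textit{Until the end of Section \ref{sec-proof}, $M$ is simply connected and satisfies the assumptions of Theorem \ref{thm-flat}.} By the Cartan-Hadamard theorem each $\exp_x$ is a $C^1$ diffeomorphism, smooth off the origin. Its differential is a parallel transport, so it is $l_F^{-1}$-bi-Lipschitz and preserves the measure. We fix $o\in M$ and identify $M$ with $T_oM=\R^n$ by $\exp_o$. Then $\mathsf m$ is the Lebesgue measure $\dd x$, and $d_F(0,x)=|x|$, where $|\cdot|$ denotes the norm $F(o,\cdot)$.

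Let $t\mapsto\Gamma(x,y,t)$ be the geodesic with values $x,y$ at $t=0,1$. If $P_{s,t}$ is the matrix of parallel transport along it, then
\begin{equation}\label{jacobi}
\partial_x\Gamma=(1-t)P_{0,t},\qquad\partial_y\Gamma=tP_{1,t},\qquad\det P_{s,t}=1,\qquad\|P_{s,t}\|\leq C.
\end{equation}
For $R\geq1$ the rescaled manifold $M_R$ is $\R^n$ with the distance $d_R(x,y)=R^{-1}d_F(Rx,Ry)$ and the geodesics $\Gamma_R(x,y,t)=R^{-1}\Gamma(Rx,Ry,t)$. It satisfies the same assumptions. \textit{Constants $C,c>0$ never depend on $R$.} We have $c|x-y|\leq d_R(x,y)\leq C|x-y|$ and
\begin{equation}\label{lip}
|\Gamma_R(x,y,t)-\Gamma_R(x',y',t)|\leq C\big(|1-t||x-x'|+|t||y-y'|\big).
\end{equation}
We fix a sequence $R\to\infty$ along which $d_R\to d_\infty$ and $\Gamma_R\to\Gamma_\infty$ locally uniformly, and we call $M_\infty=(\R^n,d_\infty)$ the \textit{blow-down}. For $1\leq R\leq\infty$, the curves $\Gamma_R(x,y,\cdot)$, including the constant ones, are the \textit{lines} of $M_R$. They are globally minimizing, have constant speed, and remain lines under affine reparametrization. The lines starting at $0$ are $t\mapsto tx$.

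\begin{proposition}\label{prop-limit}
The blow-down has the following properties$:$
\begin{itemize}
\item[(i)] every homothety of $d_\infty$ maps lines to lines$;$
\item[(ii)] for a line $\gamma$, the map $\tilde\gamma(s,t)=s\gamma(t/s)$ extends to $\R^2$ and is locally Lipschitz in $(\gamma(0),\gamma(1),s,t);$ moreover, $|\gamma(t)-t\gamma'(t)|\leq C|\gamma(0)|$ for a.e.\ $t;$
\item[(iii)] there is a matrix function $P(x,y)$ such that, for a.e.\ $(x,y,t)$, the matrix $E=t^{-1}\partial_y\Gamma_\infty$ satisfies $\|E^{\pm1}\|\leq C$ and $\partial_x\Gamma_\infty=(1-t)EP$.
\end{itemize}
\end{proposition}

\pf (i) Let $R<\infty$, let $\gamma$ be a unit speed line with $\gamma(0)=x$, $\gamma(a)=z$, $a>0$, and let $y$ have distance $\delta>0$ from $\gamma(\R)$. Let $u(s)$ be the unit vector at $\gamma(s)$ pointing to $y$. The first variation formula, \eqref{unif} and the Lipschitz bound for $\exp_{\gamma(s)}$ give
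\[
\frac{\dd}{\dd s}\big(s+d_R(\gamma(s),y)\big)=1-g_u(u,\gamma')\geq\frac{l_F}2F(\gamma'-u)^2\geq\frac{c\,\delta^2}{d_R(\gamma(s),y)^2}.
\]
Hence $d_R(x,z)+d_R(z,y)-d_R(x,y)\geq ca\delta^2(a+d_R(x,y))^{-2}$. Letting $R\to\infty$, we see that three points with equality in the triangle inequality for $d_\infty$ lie on a line. Two distinct points determine a line up to parametrization, and (i) follows.

(ii) The lines $\gamma$ and $t\mapsto t\gamma(T)/T$ agree at $t=T$, so \eqref{lip} gives
\[
|\gamma(t)/t-\gamma(T)/T|\leq C|\gamma(0)|\,|1/t-1/T|.
\]
Thus $s\mapsto s\gamma(1/s)$ is $C|\gamma(0)|$-Lipschitz. This gives the extension and the bound for $\partial_s\tilde\gamma=\gamma-(t/s)\gamma'$. The other Lipschitz bounds follow from \eqref{lip} and $\partial_t\tilde\gamma=\gamma'$.

(iii) By \eqref{jacobi}, $\det\partial_y\Gamma_R=t^n$ and ${\rm adj}(\partial_y\Gamma_R)\,\partial_x\Gamma_R=t^{n-1}(1-t)P_{0,1}$. The entries on the left are $n\times n$ minors of the differential of $\Gamma_R(\cdot,\cdot,t)$. Minors converge weakly$^*$ when uniformly Lipschitz maps converge uniformly. Both identities therefore hold in the limit, with $P_{0,1}$ replaced by its weak$^*$ limit $P$. \epf

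\section{Complexification of a flat Finsler manifold}\label{sec-complex}

Let $X=TM$, regarded as the set of all lines. We use the $C^1$ coordinates $z=(x,y)=(\gamma(0),\gamma(1))\in\R^{2n}$. Then $M$ is the set of constant lines, and $F(z)=d_F(x,y)$. We write $|z|=|x|+|y|$ and $B_r=\{|z|<r\}$, and $\mu$ is the Lebesgue measure on $\R^{2n}$. For a line $\gamma$ and $\tau=a+ib$, let $\gamma^\C(\tau)\in X$ be the line $s\mapsto\gamma(a+bs)$. For $b<0$ this uses reversibility. Thus $\gamma^\C$ extends $\gamma$, and
\[
\gamma^\C(i)=\gamma,\qquad F(\gamma^\C(\tau))=|{\rm Im}\,\tau|\,F(\gamma).
\]
For a complex structure $J$ we put $\dd^cu=-\dd u\circ J$.

\begin{proposition}\label{prop-complex}
The space $X$ is a complex manifold with the following properties$:$
\begin{itemize}
\item[(i)] the curves $\gamma^\C$ are holomorphic, the reversal of lines is antiholomorphic, and holomorphic functions restrict to smooth functions on $M;$
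\item[(ii)] there is a holomorphic $n$-form $\nu$ with $\nu|_M=\dd x$ and $i^{n^2}\nu\wedge\bar\nu$ a constant multiple of $\mu;$
\item[(iii)] the function $\rho=F^2/2$ is $C^1$, the current $\omega=\ddc\rho$ is a bounded form uniformly comparable to the Euclidean metric of $\R^{2n}$, and $\dd\rho\wedge\dd^c\rho\leq2\rho\,\omega;$
\item[(iv)] there is a smooth function $\tilde\rho$ with $|\tilde\rho-\rho|\leq1$ and $c\omega\leq\ddc\tilde\rho\leq C\omega$.
\end{itemize}
\end{proposition}

\pf A tangent vector at $\gamma\in X$ is a Jacobi field $E_0+tE_1$. We record it as the pair $(E_0,E_1)$ of vectors at $\gamma(0)$, and we set $J(E_0,E_1)=(-E_1,E_0)$. This structure is continuous on $X$ and smooth off $M$. Let $\pi_t(\gamma)=\gamma(t)$. Since the $S$-curvature vanishes, $\pi_t^*\mathsf m$ is obtained by evaluating $\mathsf m$ at $\gamma(0)$ on the vectors $E_0+tE_1$. It is thus a polynomial in $t$ whose coefficients are closed forms on $X\setminus M$. Its value $\nu$ at $t=i$ is a closed, nowhere vanishing $(n,0)$-form, so $J$ is integrable on $X\setminus M$.

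To cross $M$, take a smooth chart of $M$, with induced coordinates $(x,v)$ on $TM$. For a large integer $N$ define
\[
\Psi(x,v)=\sum_{k=0}^N\frac{i^k}{k!}\gamma^{(k)}(0)=x+iv+O(|v|^2),\qquad\text{where }\gamma(0)=x,\ \gamma'(0)=v.
\]
The $k$-th term is homogeneous of degree $k$ in $v$ and smooth for $v\neq0$. Hence $\Psi$ is a $C^{1,1}$ chart near $v=0$. The vectors of type $(0,1)$ are $(-ie,e)$, with $e$ complex, and $\dd\pi_t(-ie,e)=(t-i)e(t)$, where $e(t)$ is parallel. Taking the Taylor polynomial of order $N$ of this identity and setting $t=i$, we get
\[
\dd\Psi(-ie,e)=-i^{N+1}e^{(N)}(0)/N!.
\]
The right side is homogeneous of degree $N$ in $v$. So in the chart $\Psi$ the structure $J$ differs from the standard one by a tensor whose derivatives of order $j$ are $O(|v|^{N-j})$. It is therefore of class $C^{N-1}$ and integrable, and the Newlander-Nirenberg theorem gives holomorphic charts. The charts obtained for different $\Psi$ are compatible, since the transition maps are $C^1$ and holomorphic off $M$. As $N$ is arbitrary and $\Psi(x,0)=x$, holomorphic functions are smooth on $M$.

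The partial derivatives of $\gamma^\C(a+ib)$ are $(\gamma',0)$ and $(0,\gamma')$, and the reversal acts by $(E_0,E_1)\mapsto(E_0,-E_1)$. This proves (i). The form $\nu$ is continuous, so it is holomorphic across $M$, and (ii) follows from $\det P_{0,1}=1$.

At $v=\gamma'(0)\neq0$ we have $\dd\rho=g_v(v,E_1)$ and $\dd^c\rho=-g_v(v,E_0)$. Thus $-\dd^c\rho$ is the Liouville form, and for $W=(E_0,E_1)$,
\[
\omega(W,JW)=g_v(E_0,E_0)+g_v(E_1,E_1).
\]
Since $\rho$ is $C^{1,1}$ in holomorphic charts, (iii) follows from \eqref{unif} and \eqref{jacobi}. For (iv), mollify $\rho$ in small holomorphic charts and glue by a partition of unity. The mollifications converge in $C^1$, so the errors caused by the gluing can be made arbitrarily small. \epf

Applying this to $M_R$, we obtain complex manifolds $X_R$ with the same underlying space $\R^{2n}$, and $z\mapsto Rz$ is a biholomorphism $X_R\to X$. The K\"ahler metric $\ddc\tilde\rho$ of $X_R$ is complete. We identify a function $f$ with the form $f\nu$ and use three standard tools.

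\smallskip
\noindent\textbf{(T1)} Holomorphic functions on $X_R$ are harmonic for $\ddc\tilde\rho$. By the De Giorgi-Nash-Moser theory \cite[Chapter 8]{GT},
\[
|f(z)|\leq Cr^{-n}\|f\|_{L^2(z+B_r)},
\]
and locally bounded families are equicontinuous, uniformly in $R$.

\smallskip
\noindent\textbf{(T2)} (Demailly \cite[Th\'eor\`eme 5.1]{Dem}.) Consider a complex manifold with a complete K\"ahler metric and a nowhere vanishing holomorphic $n$-form, with associated measure $\mu$. Let $\psi$ be plurisubharmonic, with $\ddc\psi\geq\Theta$ for a continuous form $\Theta\geq0$. If $\xi$ is a $\db$-closed $(0,1)$-form with compact support in $\{\Theta>0\}$, then $\db u=\xi$ has a solution with
\[
\int|u|^2e^{-\psi}\dd\mu\leq C\int|\xi|_\Theta^2e^{-\psi}\dd\mu,
\]
provided the right side is finite.

\smallskip
\noindent\textbf{(T3)} On $X_R$, with the metric $\ddc\tilde\rho$ and the weight $e^{-\tilde\rho}$, the Kodaira-Nakano inequality gives $\|\db u\|^2+\|\db^*u\|^2\geq c\|u\|^2$ for $(n,q)$-forms with $q\geq1$. Substituting $ue^{-\psi/2}$ for $u$, we see that it persists for the weight $e^{-\tilde\rho-\psi}$ if $\psi$ is smooth and $|\dd\psi|$ is small. Hence, for some fixed $a_0>0$ and every $\db$-closed $(0,1)$-form $\xi$, the equation $\db u=\xi$ has a solution with
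\[
\int|u|^2e^{-\rho-a_0|z|}\dd\mu\leq C\int|\xi|^2e^{-\rho-a_0|z|}\dd\mu,
\]
provided the right side is finite.

\smallskip
We denote by $X_\infty=\R^{2n}$ the set of lines of $M_\infty$, and we define $F$, $\rho$ and $\gamma^\C$ on it by the same formulas.

\section{Polynomials on a flat Finsler manifold}\label{sec-poly}

Let $A_d$ be the space of holomorphic functions $f$ on $X$ such that every $f\circ\gamma^\C$ is a polynomial of degree at most $d$. Restricting to the lines through $0$, we obtain $f|_M=f_0+\dots+f_d$, where $f_k(\lambda x)=\lambda^kf_k(x)$ for $\lambda\in\R$ and $f_k$ is smooth off $0$. By Lagrange interpolation there are numbers $c_j$, depending only on $d$, such that
\begin{equation}\label{lagrange}
f(z)=\sum_{j=0}^dc_jf(\Gamma(z,j)),\qquad z\in X.
\end{equation}
Thus $|f|\leq C_f(1+|z|)^d$ and $|\dd f|\leq C_f(1+|z|)^{d-1}$. Conversely, by Liouville's theorem, a holomorphic function which is $o(|z|^{d+1})$ belongs to $A_d$.

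We call $\hat f=f_d$ the \textit{top part} of $f\in A_d$, and we write $\hat A_d$ for the space of top parts. If $\hat f=0$, then $f\in A_{d-1}$. Hence $\dim A_d=\sum_{k\leq d}\dim\hat A_k$. By \eqref{lagrange}, the functions $R^{-d}f(Rz)$ on $X_R$ converge locally uniformly to an extension of $\hat f$ to $X_\infty$, still denoted by $\hat f$. It is locally Lipschitz, and it is a polynomial of degree at most $d$ on each complexified line of $M_\infty$.

If $f\in A_d$ vanishes to order greater than $d$ at a point of $M$, then it vanishes on all lines through that point, so $f=0$. Therefore
\begin{equation}\label{upper}
\dim A_d\leq\binom{d+n}{n}.
\end{equation}

For a function $f$ on $X_R$, $R\leq\infty$, and $\gamma_u(t)=tu$, set
\[
s_f(r)=\sup\{|f(\gamma_u^\C(\tau))|:|u|=1,\ |\tau|\leq r\},\qquad S_f(r)=\sup_{B_r}|f|.
\]
Let $f$ be holomorphic along all complexified lines. By Hadamard's theorem $\log s_f$ is convex in $\log r$. The two-constants theorem in the slit disc $\{|\tau|<2\}\setminus[-1,1]$, applied to $f\circ\gamma^\C$ at $\tau=i$, gives the second of the inequalities
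\begin{equation}\label{three}
s_f(r)\leq S_f(Cr),\qquad S_f(r)\leq s_f(Cr)^\vartheta S_f(Cr)^{1-\vartheta},
\end{equation}
where $\vartheta\in(0,1)$ is an absolute constant.

\begin{proposition}\label{prop-circles}
Fix $d,N\in\mathbb N$ and $K>0$. Suppose that for arbitrarily large $r$ there is an $N$-dimensional space $H$ of holomorphic functions on $X$ such that
\[
s_f(2r)\leq2^{d+1/2}s_f(r)\quad\text{and}\quad S_f(r)\leq Ks_f(r),\qquad\forall f\in H.
\]
Then $\dim A_d\geq N$.
\end{proposition}

\pf The constants $K_j$ below do not depend on $r$ or on $f\in H\setminus\{0\}$. By convexity, $s_f(2t)\leq2^{d+1/2}s_f(t)$ for all $t\leq r$. The quotient $q=S_f/s_f$ is therefore at most $K_1$ on $[r/C,r]$, and \eqref{three} gives $q(t)\leq K_1q(Ct)^{1-\vartheta}$ for $t\leq r/C$. By iteration, $q\leq K_2$ on $(0,r]$. Using \eqref{three} and (T1), we get
\[
S_f(t)\leq K_3t^{d+1/2}S_f(1/2)\leq K_4t^{d+1/2}\|f\|_{L^2(B_1)},\qquad1\leq t\leq r.
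\]
Choose bases of the spaces $H$ which are orthonormal in $L^2(B_1)$. As $r\to\infty$, they subconverge to $N$ orthonormal elements of $A_d$. \epf

\begin{proposition}\label{prop-index}
We have $\dim A_d\geq cd^{\,n-1/2}$ for infinitely many $d$.
\end{proposition}

\pf Fix $R$ and a large integer $p$. Let $\mathcal D=\sqrt2(\db+\db^*)$ act on the $(n,*)$-forms of $X_R$, with the metric and weight of (T3). Let $\Pi$ be the orthogonal projection onto the holomorphic $n$-forms. By (T3), for compactly supported $v$,
\begin{equation}\label{gap}
\|v-\Pi v\|\leq C\|\mathcal Dv\|.
\end{equation}

Collapsing the complement of a family of disjoint small balls gives a $Cp$-Lipschitz self-map of $S^{2n-1}$ of degree $N\geq cp^{2n-1}$. Let $\eps>0$ be small. We extend this map homogeneously, multiply it by $c\eps/p$ and smooth it. This yields a proper map $\zeta:X_R\to\C^n$ of degree $\pm N$ with
\[
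|\dd\zeta|\leq\eps,\qquad\{|\zeta|\leq2\}\subset B_r,\qquad r=Cp/\eps.
\]
Let $\mathsf c$ be Clifford multiplication by $\zeta$ on the trivial graded bundle $\Lambda^*\C^n$. It is odd and self-adjoint, with $\mathsf c^2=|\zeta|^2$.

Since $X_R$ is diffeomorphic to $\R^{2n}$, we may regard a ball $U\supset\{|\zeta|\leq3\}$ as a subset of $S^{2n}$. Clutching by $\mathsf c$ extends the bundle from $U$ to a graded Hermitian bundle $\mathcal E$ on $S^{2n}$, and it extends $\mathsf c$ so that $\mathsf c^2\geq1$ outside $\{|\zeta|<1\}$. The class $\mathcal E^+-\mathcal E^-$ is $\pm N$ times the Bott class.

The operator $\mathcal D$ is the spin Dirac operator twisted by a trivial line bundle with a unitary connection. We keep the metric and the connections on $\{|\zeta|\leq2\}$ and extend them to the sphere. We take the connection of $\mathcal E$ trivial on $U$, and we enlarge the metric outside $\{|\zeta|\leq2\}$ until $|\nabla\mathsf c|\leq C\eps$ everywhere. Let $\mathcal D_{\mathcal E}$ be the resulting Dirac operator on the graded tensor product. By the Atiyah-Singer theorem, the kernel of $\mathcal D_{\mathcal E}+\mathsf c$ has dimension at least $N$. The anticommutator of $\mathcal D_{\mathcal E}$ and $\mathsf c$ is bounded by $C|\nabla\mathsf c|$, so every $u$ in this kernel satisfies
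\[
\|\mathcal D_{\mathcal E}u\|^2+\|\mathsf cu\|^2\leq C\eps\|u\|^2.
\]
Put $v=\chi(|\zeta|)u$, where $\chi=1$ on $[0,1]$ and $\chi$ has support in $[0,2)$. Then $v$ is a $2^n$-tuple of forms on $X_R$ supported in $B_r$, with $\|v\|\geq\|u\|/2$ and $\|\mathcal Dv\|^2\leq C\eps\|v\|^2$.

We now fix $\eps$, independently of $p$ and $R$, so that \eqref{gap} gives $\|v-\Pi v\|\leq\|v\|/10$. The tuples $\Pi v$ form a space of dimension at least $N$, and each has more than $3/4$ of its squared norm in $B_r$. By the min-max principle for $\Pi\mathbf 1_{B_r}\Pi$, there is a space of holomorphic functions on $X_R$, of dimension at least $2^{-n}N$, on which
\[
\int_{X_R}|f|^2e^{-\tilde\rho}\dd\mu\leq2\int_{B_r}|f|^2e^{-\tilde\rho}\dd\mu.
\]
By (T1), $S_f(Lr)\leq e^{C_Lr^2}S_f(r)$ for each $L\geq1$. By \eqref{three}, the inequalities of Proposition \ref{prop-circles} then hold at the radius $Cr$ in $X_R$, with $d\leq Cr^2$ and $K=e^{Cr^2}$. This is the radius $CrR$ in $X$, and $R$ is arbitrary. Hence $\dim A_d\geq cp^{2n-1}$ for some $d\leq Cp^2$. \epf

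\begin{proposition}\label{prop-coord}
There are $\Phi_j\in A_{d_j}$, $j=1,\dots,n$, real on $M$, such that $\det(\partial\hat\Phi_j/\partial x^k)$ is not identically zero on $\R^n\setminus\{0\}$.
\end{proposition}

\pf The reversal of lines defines a conjugation on $A_d$, so $A_d$ is spanned by functions which are real on $M$. Let $p$ be the largest rank of the differentials of real top parts, attained at $x_0\neq0$. Near $x_0$, all top parts are smooth functions of $p$ fixed ones. If $p<n$, Proposition \ref{prop-index} gives $d$ with $\dim A_d>(d+1)^p$. Then some nonzero element of $\bigoplus_{k\leq d}\hat A_k$ is $O(|x-x_0|^{d+1})$ near $x_0$. It is a polynomial of degree at most $d$ on each line of $M_\infty$ through $x_0$, so it vanishes identically. This is a contradiction. \epf

\section{Structure of the blow-down}\label{sec-cone}

Fix $\Phi=(\Phi_1,\dots,\Phi_n)$ as in Proposition \ref{prop-coord}. Replacing $\Phi_1$ by its square if necessary, we may assume that $\kappa=\sum_j(d_j-1)\geq1$. The function
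\[
D=\dd\Phi_1\wedge\dots\wedge\dd\Phi_n/\nu
\]
belongs to $A_\kappa$, and $\hat D=\det(\partial\hat\Phi_j/\partial x^k)$ on $\R^n$. Let $\Phi_R$ and $D_R$ be the rescaled functions on $X_R$, which converge to $\hat\Phi$ and $\hat D$. Set
\[
Y=\{z\in X_\infty:\hat D(z)\neq0\},\qquad M^\circ=Y\cap M_\infty.
\]
On $M^\circ$ the map $\hat\Phi$ is a smooth local diffeomorphism into $\R^n$. Let $\cO$ be the set of locally uniform limits, along subsequences, of holomorphic functions on $X_R$. Its elements are entire on each complexified line of $M_\infty$, so they are determined by their values on $M_\infty$.

\begin{proposition}\label{prop-charts}
The following properties hold$:$
\begin{itemize}
\item[(i)] a line which meets $M^\circ$ stays in $M^\circ$ except at finitely many parameters, and the sets $M_\infty\setminus M^\circ$ and $X_\infty\setminus Y$ have measure zero$;$
\item[(ii)] $\hat\Phi:Y\to\C^n$ is a locally bi-Lipschitz local homeomorphism, and thus makes $Y$ a complex manifold$;$
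\item[(iii)] each relatively compact open subset of $Y$ has, for large $R$, a holomorphic embedding $\iota_R$ into $X_R$ with $\Phi_R\circ\iota_R=\hat\Phi$, and $\iota_R$ converges uniformly to the identity.
\end{itemize}
\end{proposition}

\pf The function $\hat D$ is a polynomial on each complexified line, which proves the first claim. Fix $x\in M^\circ$. By Fubini's theorem there is $t\neq0$ with $\Gamma_\infty(x,y,t)\in M^\circ$ for a.e.\ $y$. The map $y\mapsto\Gamma_\infty(x,y,t)$ is a bi-Lipschitz bijection, so $M^\circ$ has full measure. The same argument, with the bi-Lipschitz maps $\gamma\mapsto\gamma^\C(\tau)$ for $\tau\notin\R$, applies to $Y$.

The differentials $\dd\Phi_R$ are locally uniformly bounded, and the real Jacobian of $\Phi_R$ is a constant multiple of $|D_R|^2$. Near $z_0\in Y$ the inverses $(\dd\Phi_R)^{-1}$ are therefore uniformly bounded. By path lifting, $\Phi_R$ has an inverse branch through $z_0$ on a ball of fixed radius. These branches are uniformly bi-Lipschitz, and their images contain a fixed neighborhood of $z_0$. Passing to the limit gives (ii). For (iii), let $\iota_R(z)$ be the unique point near $z$ at which $\Phi_R$ takes the value $\hat\Phi(z)$. \epf

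It follows that the elements of $\cO$ are holomorphic on $Y$, and that the holomorphic $n$-form $\dd\hat\Phi_1\wedge\dots\wedge\dd\hat\Phi_n/\hat D$ induces a constant multiple of $\mu$. Moreover, $\ddc\rho$ lies locally on $Y$ between two positive forms.

We shall use the following consequence of the maximum principle in a half-plane. If $p$ is a polynomial of degree at most $k$ and $b>0$, then
\begin{equation}\label{halfplane}
|p(t)|\leq|t+ib|^k\ \text{ on }\R\quad\Longrightarrow\quad|p(\tau)|\leq(|\tau|+b)^k\ \text{ on }\C.
\end{equation}

\begin{proposition}\label{prop-taylor}
Every $f\in\cO$ is the sum of a series $\sum_kg_k$, with $g_k\in\hat A_k$, which converges locally uniformly on $X_\infty$.
\end{proposition}

\pf Write $f(\gamma_x^\C(\tau))=\sum_k\tau^kg_k(x)$. We show by induction that $g_k\in\hat A_k$. After subtracting the earlier terms, we may assume that $g_0=\dots=g_{k-1}=0$.

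Suppose that $g_k\notin\hat A_k$. Let $H$ be the span of $f$ and $\hat A_0,\dots,\hat A_k$, which has dimension $\dim A_k+1$. Restrict $H$ to the complexified lines through $0$ and rescale by a factor $\delta\to0$. The resulting spaces converge to the span of $g_k$ and $\hat A_0,\dots,\hat A_k$. This limit has the same dimension, and it consists of polynomials of degree at most $k$ in $\tau$. Hence, for some small $\delta$ and some $K$,
\[
s_h(2\delta)\leq2^{k+1/4}s_h(\delta),\qquad S_h(\delta)\leq Ks_h(\delta),\qquad\forall h\in H.
\]
For arbitrarily large $R$, the space $H$ is approximated by a space of holomorphic functions on $X_R$ of the same dimension. This space satisfies the same inequalities with the constants $2^{k+1/2}$ and $2K$. Proposition \ref{prop-circles} gives $\dim A_k\geq\dim A_k+1$, which is absurd.

By Cauchy's estimates, $b_k=\sup_{|x|=1}|g_k(x)|$ satisfies $b_k^{1/k}\to0$. Applying \eqref{halfplane} along the line $z$, we get $|g_k(z)|\leq b_k(C|z|)^k$. So the series converges locally uniformly. Its sum equals $f$ on $M_\infty$, and hence on every complexified line. \epf

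\begin{proposition}\label{prop-exist}
The following properties hold$:$
\begin{itemize}
\item[(i)] for $z_0\in Y$ and $\eta>0$ there are $k>0$ and $f\in\cO$ such that $f(z_0)=1$ and $|f|\leq e^{k(F-F(z_0)+\eta)};$
\item[(ii)] if $g$ is holomorphic on $Y$ and $\int_Y|g|^2e^{-a_0|z|/2}\dd\mu<\infty$, then $g\hat D$ extends to an element of $\cO$.
\end{itemize}
\end{proposition}

\pf (i) Let $\eps>0$. On $X_R$ use the chart $w=\Phi_R-\hat\Phi(z_0)$ centered at $\iota_R(z_0)$. Choose a cut-off function $\chi(w)$, equal to $1$ near $0$, whose support is so small that $|w|\leq1$ and $|F-F(z_0)|\leq\eps$ on it for large $R$. By Proposition \ref{prop-complex}(iii), the function $F_\eps=\sqrt{\eps^2+F^2}$ satisfies $\ddc F_\eps\geq\eps^2F_\eps^{-3}\omega$. For large $k$, independent of $R$, the weight
\[
\psi=2kF_\eps+n\chi\log|w|^2
\]
is therefore plurisubharmonic, with $\ddc\psi\geq\omega$ near the support of $\chi$. Solve $\db u=\db\chi$ by (T2). Then $u$ vanishes at $w=0$, and $f_R=\chi-u$ satisfies
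\[
\int|f_R|^2e^{-2kF_\eps}\dd\mu\leq C_\eps e^{-2k(F(z_0)-\eps)}.
\]
Since $F$ is uniformly Lipschitz, (T1) on balls of radius $\eps$ gives $|f_R|\leq C_\eps'e^{k(F-F(z_0)+C\eps)}$. Choose $\eps$ small, then $k$ large, and let $R\to\infty$.

(ii) Let $\chi_1$ be a smooth function which is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. For $\eps>0$, $L>1$ and large $R$, define on $X_R$ the compactly supported function
\[
G_R=\chi_1(|D_R|/\eps)\,\big(1-\chi_1(|z|/L)\big)\,D_R\cdot(g\circ\iota_R^{-1}).
\]
The factor $D_R$ compensates for the factor $1/\eps$ in the derivative of the first cut-off. Thus
\[
\limsup_{R\to\infty}\int|\db G_R|^2e^{-a_0|z|}\dd\mu\leq C\int_{\{|\hat D|\leq3\eps\}\cup\{|z|\geq L/2\}}|g|^2(1+|z|)^{2\kappa}e^{-a_0|z|}\dd\mu.
\]
The right side tends to $0$ as $\eps\to0$ and $L\to\infty$. Correct $G_R$ by (T3), and let $\eps$ and $L$ vary slowly with $R$. We obtain holomorphic functions which converge to $g\hat D$ in $L^2_{\rm loc}$, and hence locally uniformly by (T1). \epf

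\begin{proposition}\label{prop-cone}
For every real $\lambda\neq0$ we have $d_\infty(\lambda x,\lambda y)=|\lambda|d_\infty(x,y)$. In particular, $\lambda\gamma$ is a line of $M_\infty$ whenever $\gamma$ is.
\end{proposition}

\pf \underline{Step 1}. Let $f=\sum_jg_j\in\cO$ satisfy $|f|\leq Ke^{kF}$, and put $f_\lambda=\sum_j\lambda^jg_j$. We claim that
\begin{equation}\label{PL}
|f_\lambda|\leq Ke^{|\lambda|kF}\quad\text{on }X_\infty.
\end{equation}
Cauchy's estimates on the lines through $0$ give $|g_j(x)|\leq K(ek|x|/j)^j$ for $j\geq1$. Let $\gamma$ be a unit speed line and $\eta>0$. For a suitable $b>0$,
\[
|\gamma(t)|\leq|\gamma(0)|+|t|\leq(1+\eta)|t+ib|,\qquad t\in\R.
\]
By \eqref{halfplane}, $f_\lambda\circ\gamma^\C$ has exponential type at most $(1+\eta)|\lambda|k$, and $\eta$ is arbitrary. On the real axis it equals $f(\lambda\gamma(t))$, so it is bounded there by $K$. The Phragm\'en-Lindel\"of theorem gives \eqref{PL}.

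\underline{Step 2}. Let $x\in M^\circ$, so that $\lambda x\in M^\circ$. For $z\in Y$ near $x$, let $\lambda*z$ be the point near $\lambda x$ with $\hat\Phi_j(\lambda*z)=\lambda^{d_j}\hat\Phi_j(z)$ for all $j$. For $f\in\cO$ we have $f(\lambda*z)=f_\lambda(z)$, since both sides are holomorphic in $z$ and they agree at real points. Apply this and \eqref{PL} to the function given by Proposition \ref{prop-exist}(i) with $z_0=\lambda*z$. We get $0\leq\eta-F(\lambda*z)+|\lambda|F(z)$ for every $\eta>0$. Hence
\begin{equation}\label{Fhom}
F(\lambda*z)\leq|\lambda|F(z).
\end{equation}

\underline{Step 3}. Let $\gamma$ be a unit speed line with $\gamma(0)=x\in M^\circ$. For small $h>0$, let $\ell=d_\infty(\lambda x,\lambda\gamma(h))=O(h)$. Let $\beta$ be the unit speed line with $\beta(0)=\lambda x$ and $\beta(\ell)=\lambda\gamma(h)$. The curves $\hat\Phi\circ\gamma^\C$ and $\hat\Phi\circ\beta^\C$ are polynomial, with bounded coefficients. If $\hat\Phi(\lambda\gamma(h))=w+hu+O(h^2)$, it follows that
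\[
\hat\Phi(\lambda*\gamma^\C(ih))=w+ihu+O(h^2)=\hat\Phi(\beta^\C(i\ell)).
\]
Since $F$ is Lipschitz in the chart, \eqref{Fhom} gives
\[
\ell=F(\beta^\C(i\ell))\leq|\lambda|h+O(h^2).
\]
Thus the Lipschitz curve $\lambda\gamma$ has speed at most $|\lambda|$ wherever $\gamma$ lies in $M^\circ$. By Proposition \ref{prop-charts}(i), $d_\infty(\lambda x,\lambda y)\leq|\lambda|d_\infty(x,y)$ for $x\in M^\circ$, and by density for all $x$. The same inequality for $1/\lambda$ gives equality. The last claim follows from Proposition \ref{prop-limit}(i). \epf

The next result says that the plane spanned by a line and the vertex is totally geodesic.

\begin{proposition}\label{prop-planes}
If $\gamma$ is a line of $M_\infty$ and $g\in GL_2(\R)$, then $t\mapsto\tilde\gamma(g(1,t))$ is a line.
\end{proposition}

\pf Write $\Gamma$ for $\Gamma_\infty$ and $\gamma=\Gamma(x,y,\cdot)$. On the open set $\{y\in M^\circ\}$ define $Z(x,y)=y-\gamma'(1)$. This function is locally Lipschitz, because $\hat\Phi$ is a smooth chart at $y$ and the coefficients of the polynomial $\hat\Phi\circ\gamma$ are locally Lipschitz in $(x,y)$.

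We differentiate the identities $\Gamma(\lambda x,\lambda y,t)=\lambda\Gamma(x,y,t)$ and $\Gamma(x,\gamma(s),t)=\gamma(st)$ at $\lambda=1$ and $s=1$. With Proposition \ref{prop-limit}(iii), we obtain almost everywhere
\[
\gamma(t)=E\big((1-t)Px+ty\big),\qquad\gamma'(t)=E\gamma'(1).
\]
Hence $\gamma-t\gamma'=E((1-t)Px+tZ)$. The left side is bounded in $t$ by Proposition \ref{prop-limit}(ii), and $E^{-1}$ is bounded. This forces $Px=Z$, so $\partial_y\Gamma\cdot Z=t(\gamma-t\gamma')$. Equivalently,
\[
\partial_y\tilde\gamma(s,t)\cdot Z=t\,\partial_s\tilde\gamma(s,t)\qquad\text{for a.e.\ }(x,y,s,t).
\]
A locally Lipschitz function which is annihilated almost everywhere by a locally Lipschitz vector field is constant along its flow. Let $y_a$ be the flow of $Z$ with $x$ fixed, and let $\gamma_a=\Gamma(x,y_a,\cdot)$. We conclude that
\begin{equation}\label{shear}
\tilde\gamma_a(s,t)=\tilde\gamma(s+at,t)\qquad\text{for small }a\text{ and all }(s,t).
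\end{equation}

Now fix a line $\gamma$ which meets $M^\circ$, and let $\mathcal G$ be the closed set of those $g$ for which $\gamma_g(t)=\tilde\gamma(g(1,t))$ is a line. For $g\in\mathcal G$ we have $\tilde\gamma_g=\tilde\gamma\circ g$, by homogeneity. Let $\mathcal B$ be the group of maps $(s,t)\mapsto(\lambda s,bs+ct)$ with $\lambda c\neq0$. By Proposition \ref{prop-cone}, $\mathcal G\mathcal B=\mathcal G$, and $\mathcal G$ contains the identity. Since $\hat D\circ\tilde\gamma$ is a nonzero binary form, every $\gamma_g$ meets $M^\circ$. So each coset $g\mathcal B\subset\mathcal G$ contains an element for which $\gamma_g(1)\in M^\circ$. By \eqref{shear}, $\mathcal G/\mathcal B$ is open in $GL_2(\R)/\mathcal B=\R P^1$. Thus $\mathcal G=GL_2(\R)$. The lines meeting $M^\circ$ are dense, and the general case follows by continuity. \epf

\section{Proof of Theorem \ref{thm-flat}}\label{sec-proof}

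For $\lambda=a+ib\in\C^*$ let $g_\lambda(s,t)=(as+bt,at-bs)$. By Proposition \ref{prop-planes}, the formula
\[
(\lambda\cdot\gamma)(t)=\tilde\gamma(g_\lambda(1,t))
\]
defines an action of $\C^*$ on $X_\infty$. Real numbers act by scalar multiplication. By Proposition \ref{prop-limit}(ii), the unit circle acts by uniformly bi-Lipschitz maps.

If $\hat f\in\hat A_k$, then $\hat f\circ\tilde\gamma$ is a binary form of degree $k$, whose value at $(1,i)$ is $\hat f(\gamma)$. Since $g_\lambda(1,i)=\lambda(1,i)$, we get $\hat f(\lambda\cdot z)=\lambda^k\hat f(z)$. So the action preserves $Y$ and is holomorphic there.

\textit{The circle acts freely on $X_\infty\setminus\{0\}$.} Indeed, suppose that $e^{i\theta}\cdot\gamma=\gamma$ with $0<\theta\leq\pi$. If $\theta=\pi$, then $\gamma=-\gamma=0$. Otherwise $\tilde\gamma$ is invariant under a rotation which carries one of the points $(1,\pm\tan\frac\theta2)$ to the other. Then $\gamma$ takes the same value twice, so it is a constant $x$. Finally, $\tilde\gamma(s,t)=sx$ is invariant under this rotation only if $x=0$.

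Define
\[
\varphi(z)=\frac1{2\pi}\int_0^{2\pi}\rho(e^{i\theta}\cdot z)\,\dd\theta.
\]
This function is locally Lipschitz and satisfies $\varphi(\lambda\cdot z)=|\lambda|^2\varphi(z)$. It is positive off $0$, since the orbit of a nonzero constant line contains nonconstant lines. Thus $\varphi$ is comparable to $|z|^2$. Locally on $Y$, $\ddc\varphi$ lies between two positive forms. Put $c_n=\int_{\C^n}e^{-|w|^2}(\ddc|w|^2)^n$.

\begin{proposition}\label{prop-integer}
The number $c_n^{-1}\int_Ye^{-\varphi}(\ddc\varphi)^n$ is a positive integer.
\end{proposition}

\pf We first construct a Lipschitz map $\zeta:X_\infty\to\C^n$ with
\begin{equation}\label{zeta}
\zeta(\lambda\cdot z)=\lambda\zeta(z),\qquad|\zeta|^2=\varphi.
\end{equation}
If $h:X_\infty\to\C$ is Lipschitz and positively homogeneous of degree one, then
\[
z\mapsto\int_0^{2\pi}e^{-i\theta}h(e^{i\theta}\cdot z)\,\dd\theta
\]
is equivariant. Since the circle acts freely, $h$ can be chosen so that this function is nonzero at any given point of $\{\varphi=1\}$. By compactness we obtain an equivariant Lipschitz map into some $\C^m$, $m\geq n$, which vanishes only at $0$. If $m>n$, its image has measure zero, so it meets some complex line only at $0$, and we project along that line. We repeat this until $m=n$, and then normalize the length.

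We use flat forms in the sense of Whitney \cite{Whitney}, that is, locally bounded forms with locally bounded distributional differential. They obey the Leibniz rule and Stokes' formula, and they can be pulled back by Lipschitz maps.

On $X_R$ we have $|\dd^c\rho|\leq C|z|$ and $|\ddc\rho|\leq C$. Hence the forms $\dd^c\rho$ subconverge weakly$^*$ to a flat form on $\R^{2n}$. This form equals $\dd^c\rho$ on $Y$, because in the charts of Proposition \ref{prop-charts} the potentials have bounded Laplacians and so converge in $C^1$. Its average $\beta$ under the circle action is a flat form on $X_\infty$, with the same bounds, which equals $\dd^c\varphi$ on $Y$. Let $\beta_0=\zeta^*\dd^c|w|^2$, and let $T$ be the generator of the circle action on $Y$. Both $\beta$ and $\beta_0$ are invariant, and $\beta(T)=\beta_0(T)=2\varphi$ by \eqref{zeta}. Cartan's formula gives $i_T\dd\beta=i_T\dd\beta_0=-2\dd\varphi$. Set
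\[
\sigma=(\beta-\beta_0)\wedge\sum_{j=0}^{n-1}(\dd\beta)^j\wedge(\dd\beta_0)^{n-1-j}.
\]
The top degree form $\dd\varphi\wedge\sigma$ is annihilated by $i_T$, so it vanishes almost everywhere. By Stokes' formula,
\[
\int e^{-\varphi}\big((\dd\beta)^n-(\dd\beta_0)^n\big)=\int e^{-\varphi}\dd\sigma=\int e^{-\varphi}\dd\varphi\wedge\sigma=0.
\]
Here $\R^{2n}$ carries the complex orientation of the spaces $X_R$, which is also that of $Y$. Since $Y$ has full measure, we obtain
\[
0<\int_Ye^{-\varphi}(\ddc\varphi)^n=\int\zeta^*\big(e^{-|w|^2}(\ddc|w|^2)^n\big)=c_n\deg\zeta,
\]
which proves the claim. \epf

\begin{proposition}\label{prop-count}
We have $\limsup_{d\to\infty}\dim A_d\big/\binom{d+n}n=1$.
\end{proposition}

\pf The function $\varphi+|\hat D|^{-2}$ is a continuous strictly plurisubharmonic exhaustion of $Y$. Hence $Y$ is Stein, and (T2) applies to it. For $h>0$ let $\mathcal K_h$ be the Bergman kernel, on the diagonal, of the space of holomorphic functions in $L^2(Y,e^{-h\varphi}\mu)$. Almost everywhere,
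\begin{equation}\label{bergman}
\liminf_{h\to\infty}h^{-n}\mathcal K_he^{-h\varphi}\mu\geq c_n^{-1}(\ddc\varphi)^n.
\end{equation}

This follows from the peak section argument of Tian \cite{Tian}, which we recall. The Laplacian of $\varphi$ is locally bounded, so $\varphi$ has a second order Taylor expansion at almost every point. In suitable holomorphic coordinates centered at such a point,
\[
\varphi=2\,{\rm Re}\,Q+|w|^2+o(|w|^2)
\]
with $Q$ a holomorphic polynomial. Let $\mu_0$ be the density of $\mu$ at $w=0$, and let $\chi$ be a cut-off function equal to $1$ on the unit ball. As $h\to\infty$, the function $\chi(\sqrt h\,w/L)e^{hQ}$ has squared norm at most $(1+o(1))\mu_0\pi^nh^{-n}$. By (T2) it can be made holomorphic by a correction $u$ with $\|u\|^2\leq C_1h^{-n}L^{2n}e^{-L^2}$, where $C_1$ depends only on the point. For $L\geq1$ the function $u$ is holomorphic on $\{|w|<h^{-1/2}\}$, so $|u(0)|^2e^{-h\varphi(0)}\leq C_1h^n\|u\|^2$. Letting $h\to\infty$ and then $L\to\infty$ gives \eqref{bergman}.

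Under the circle action the Bergman space splits into the orthogonal sum of the spaces $\mathcal H_k$ of functions with $g(\lambda\cdot z)=\lambda^kg(z)$. These do not depend on $h$. By Propositions \ref{prop-exist}(ii) and \ref{prop-taylor}, multiplication by $\hat D$ embeds $\mathcal H_k$ into $\hat A_{k+\kappa}$; in particular, $\mathcal H_k=0$ for $k<-\kappa$. For $g\in\mathcal H_k$, the integral $\int|g|^2e^{-h\varphi}\dd\mu$ is proportional to $h^{-k-n}$. With $q=h/(h+1)$, Fatou's lemma, \eqref{bergman} and Proposition \ref{prop-integer} give
\[
\sum_kq^{k+n}\dim\mathcal H_k=\int_Y\mathcal K_he^{-(h+1)\varphi}\dd\mu\geq(1-o(1))h^n.
\]
Therefore, as $q\to1$,
\[
\sum_dq^d\dim A_d=\frac1{1-q}\sum_dq^d\dim\hat A_d\geq\frac{1-o(1)}{(1-q)^{n+1}}=(1-o(1))\sum_d\binom{d+n}nq^d.
\]
Together with \eqref{upper}, this proves the claim. \epf

\noindent\textbf{Proof of Theorem \ref{thm-flat}.} The assumptions pass to the universal cover, so we may suppose that $M$ is simply connected. Choose $x_0\in M$ with $D(x_0)\neq0$, and use the holomorphic coordinates $w=\Phi-\Phi(x_0)$ near $x_0$. Fix $\eps>0$ so small that
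\[
(n+1)\eps<1,\qquad b:=\frac{n+1}{1-\eps}+\eps\max_jd_j<n+2.
\]

Let $I_k$ be the space of homogeneous polynomials of degree $k$ in $w$ which occur as initial terms of elements of $A_d$, together with $0$. Then $\dim A_d=\sum_{k\leq d}\dim I_k$. By Proposition \ref{prop-count}, along a sequence $d\to\infty$ there is $k\in[(1-\eps)d,d]$ for which $I_k$ has codimension $o(k^{n-1})$ among all forms of degree $k$. On the other hand, the forms with multiplicity at least $\eps k$ at a given point of $\C P^{n-1}$ have codimension at least $c(\eps k)^{n-1}$. We can therefore fix $d$ and $k$ such that, at every point of $\C P^{n-1}$, some element of $I_k$ has multiplicity less than $\eps k$.

Let $g_1,\dots,g_p\in A_d$ have initial terms which form a basis of $I_k$. Multiplicity is upper semicontinuous on the blow-up of $x_0$. Hence, at every point of a punctured neighborhood of $x_0$, some $g_j$ has multiplicity less than $\eps k$. Consider the plurisubharmonic function
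\[
\psi=\frac{n+1}k\log\sum_j|g_j|^2+\eps\log(1+|\Phi|^2)
\]
on $X$. It is strictly plurisubharmonic near $x_0$. By Skoda's lemma \cite{Skoda}, $e^{-\psi}$ is locally integrable wherever the Lelong number of $\psi/2$ is less than $1$. This includes the punctured neighborhood above. Moreover,
\[
e^{-\psi}\geq c|w|^{-2(n+1)}\ \text{ near }x_0,\qquad\psi\leq2b\log(1+|z|)+C\ \text{ on }X.
\]

Let $\chi$ be a cut-off function with small support, equal to $1$ near $x_0$. By (T2), solve $\db u_j=w_j\db\chi$ with $\int|u_j|^2e^{-\psi}\dd\mu<\infty$. Then $u_j$ vanishes to second order at $x_0$. The holomorphic functions $h_j=\chi w_j-u_j$ thus satisfy $\dd h_j=\dd w_j$ at $x_0$. By (T1), $|h_j|\leq C(1+|z|)^{b-n}$, and $b-n<2$. Hence $h_j\in A_1$.

The smooth map $h=({\rm Re}\,h_1,\dots,{\rm Re}\,h_n):M\to\R^n$ is affine along every geodesic, and $\dd h$ is invertible at $x_0$. Since
\[
h(\exp_{x_0}v)=h(x_0)+\dd h_{x_0}(v),
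\]
the map $h$ is bijective. If $\dd h(v)=0$ for some $v\neq0$, then $h$ is constant along a nonconstant geodesic, which is impossible. So $h$ is a global chart in which all geodesics are affinely parametrized straight lines. The spray coefficients vanish in this chart. As $F$ is constant along horizontal curves, it does not depend on the base point. Thus $(M,F)$ is a Minkowski space. \epf

\section{Application to sharp inequalities: Proof of Theorem \ref{thm-BPV}}\label{sec-appl}

Let $h$ be Lipschitz on $[0,r]$ with $h(r)=0$, and put $w(s)=s^{(n-2)/2}h(s)$. Then
\begin{equation}\label{bessel}
\int_0^r\Big(h'^2-\Big[\frac{(n-2)^2}4-\alpha^2\Big]\frac{h^2}{s^2}\Big)s^{n-1}\dd s=\int_0^r\Big(w'^2+\frac{\alpha^2w^2}{s^2}\Big)s\,\dd s\geq\frac{j_\alpha^2}{r^2}\int_0^rh^2s^{n-1}\dd s.
\end{equation}
Indeed, $j_\alpha^2/r^2$ is the first eigenvalue of the Friedrichs extension of the Bessel operator of order $\alpha\geq0$ on $(0,r)$. For the same reason, the constant is already optimal for $h\in C_0^\infty(0,r)$.

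\medskip
\noindent\textbf{Proof of Theorem \ref{thm-BPV}.} (iii)$\Rightarrow$(i). As in \cite{KS}, we symmetrize $|u|$ about $x_0$. The anisotropic P\'olya-Szeg\H o and Hardy-Littlewood inequalities \cite{AFLT,VS} reduce $(\textbf{BPV})$ to \eqref{bessel}, with $\omega_nr^n=\Vol(\Omega)$.

(i)$\Rightarrow$(ii). Fix $x_0$, and let $V(r)$ be the volume of the ball $\Omega_r$ with center $x_0$ and radius $r$. By the Bishop-Gromov inequality (see \cite{KO,Shen97}), $V(r)/(\omega_nr^n)$ is non-increasing, from $1$ to a limit $\mathsf v\geq0$. By approximation, $(\textbf{BPV})$ holds for Lipschitz functions with compact support. We test it on $\Omega_r$ with $(r/2-d_F(x_0,\cdot))_+$, discard the Hardy term and use $V(r/4)\geq4^{-n}V(r)$. This gives $V(r)\geq cr^n$, so $\mathsf v>0$.

As $r\to\infty$, the image of $r^{-n}\dd V_F$ under $d_F(x_0,\cdot)/r$ converges weakly to $\mathsf v\,n\omega_ns^{n-1}\dd s$. Testing with $h(d_F(x_0,\cdot)/r)$, where $h\in C_0^\infty(0,1)$, we obtain \eqref{bessel} on $(0,1)$ with the constant $j_\alpha^2\mathsf v^{-2/n}$. By optimality $\mathsf v=1$, and (ii) follows.

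(ii)$\Rightarrow$(iii). Equality in the Bishop-Gromov inequality implies that the flag curvature is zero, see \cite[Section 3]{KO}. The $S$-curvature is zero because the $n$-Ricci curvature is nonnegative. By Theorem \ref{thm-flat}, the universal cover of $M$ is a Minkowski space, in which balls of radius $r$ have volume $\omega_nr^n$. A nontrivial deck transformation would make the volume of large balls in $M$ strictly smaller. Hence $M$ is simply connected.

Finally, let $n\geq3$. Krist\'aly and Ohta \cite[Theorem 1.1 and Section 3]{KO} proved that the Sobolev inequality with the constant $K_0$ implies (ii) and is implied by (iii). \epf

\end{document}
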